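\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Star}{\mathrm{St}}
\newcommand{\Pan}{\mathrm{Pan}}

\title[Star, pancake and transposition graphs]{Edge isoperimetry and exact bisection widths\\ for star, pancake and transposition graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complete transposition graph, the star graph and the pancake graph are the Cayley graphs of $S_n$ generated, respectively, by all transpositions, by the transpositions $(1\,p)$, and by the prefix reversals. The bisection width of a graph is the least number of edges between two halves of its vertex set. We compute it in cases where the eigenvalue bound is not tight.

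First, we prove that for $n\ge4$ a set of $x(n-1)!$ vertices of the star graph or the pancake graph has at least $x(n-x)(n-2)!$ boundary edges. This is sharp for every integer $x$. In particular, both graphs have bisection width $n^2(n-2)!/4$ when $n$ is even.

Second, we treat odd $n$. The complete transposition graph then has bisection width $(n-1)(n+2)(n-1)!/4$. This completes the answer to a question of Leighton, whose even case was settled by Kalpakis and Yesha (1997). The star graph has bisection width $(n-1)(n^2-5)(n-3)!/4$ for all sufficiently large odd $n$.

Each proof bounds the boundary from below using the variance of an integer-valued random variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Edge isoperimetry}

If $A$ is a set of vertices in a graph, its \emph{edge boundary} $\partial A$ consists of the edges with exactly one end in $A$. All our graphs have vertex set $S_n$, and we view $w\in S_n$ as the word $w(1)\cdots w(n)$. For $A\subseteq S_n$ we write throughout
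\[
\mu:=\frac{|A|}{n!},\qquad x:=n\mu=\frac{|A|}{(n-1)!}.
\]

In the \emph{complete transposition graph} $T_n$, two words are adjacent if they differ by exchanging two letters. In the \emph{star graph} $\Star_n$, one of the exchanged letters must be the first. In the \emph{pancake graph} $\Pan_n$, two words are adjacent if they differ by reversing a prefix. These are standard interconnection networks \cite{AK,Leighton}, and their spectral gaps are known. Together with the usual eigenvalue bound \cite{AM}, the gaps give the following.

\begin{thm}[\cite{DS,FOW,Cesi}]\label{thm:spectral}
Let $n\ge3$ and $A\subseteq S_n$. In $T_n$ we have $|\partial A|\ge x(n-x)(n-1)!$. In $\Star_n$ and $\Pan_n$ we have $|\partial A|\ge x(n-x)(n-1)!/n$.
\end{thm}

Our first result replaces the second of these bounds by a sharp one. It applies to a class of graphs which need not have any symmetry. Suppose that for each $p\in\{2,\dots,n\}$ we are given an involution $\rho_p:S_n\to S_n$ such that
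\[
(\rho_pw)(1)=w(p),\qquad(\rho_pw)(p)=w(1),\qquad(\rho_pw)(i)=w(i)\text{ for }i>p.
\]
We call the graph with edges $\{w,\rho_pw\}$ a \emph{prefix network} of order $n$. Both $\Star_n$ and $\Pan_n$ are prefix networks.

\begin{thm}\label{thm:prefix}
In any prefix network of order $n\ge4$, every $A\subseteq S_n$ satisfies
\[
|\partial A|\ge x(n-x)(n-2)!.
\]
\end{thm}

\begin{rem}
For each integer $0\le x\le n$, equality holds for $A=\{w:w(n)\le x\}$. The assumption $n\ge4$ is needed. The prefix network of order $3$ is a hexagon, and half of it has boundary $2<9/4$.
\end{rem}

\subsection{Bisection width}

The \emph{bisection width} of a graph $G$ on $S_n$ is
\[
\bw(G):=\min\{|\partial A|:|A|=n!/2\}.
\]
Leighton \cite[Problem 3.356]{Leighton} asked for the value of $\bw(T_n)$. Kalpakis and Yesha \cite{KY} showed that it is $n\cdot n!/4$ for even $n$. Stacho and Vr\v{t}o \cite{SV} found its order of magnitude for all $n$ and gave nearly matching bounds for $\bw(\Star_n)$. To our knowledge, no exact formula was known for $T_n$ with $n$ odd, or for $\Star_n$ or $\Pan_n$ with $n$ of either parity.

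For even $n$ a bisection has integral $x$, so Theorem~\ref{thm:prefix} is sharp. For odd $n$ we need a second term, which depends on the fractional part of $x$. Put
\[
q(x):=(x-\lfloor x\rfloor)(\lfloor x\rfloor+1-x).
\]

\begin{thm}\label{thm:complete}
For all odd $n\ge3$, every set $A$ of vertices of $T_n$ satisfies
\[
|\partial A|\ge\bigl(x(n-x)+(n-2)q(x)\bigr)(n-1)!.
\]
\end{thm}

\begin{thm}\label{thm:star}
There is an $n_0$ such that for all $n\ge n_0$, every set $A$ of vertices of $\Star_n$ satisfies
\[
|\partial A|\ge\Bigl(x(n-x)+\frac{n^2-5n+5}{n-2}\,q(x)\Bigr)(n-2)!.
\]
\end{thm}

For odd $n$, both bounds are attained at $x=n/2$ (see Appendix~\ref{app:sharp}). We therefore obtain exact bisection widths.

\begin{thm}\label{thm:bw}
We have
\begin{align*}
\bw(T_n)&=\tfrac14(n-1)(n+2)(n-1)!&&\text{for all odd }n\ge3,\\
\bw(\Star_n)=\bw(\Pan_n)&=\tfrac14n^2(n-2)!&&\text{for all even }n\ge4,\\
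\bw(\Star_n)&=\tfrac14(n-1)(n^2-5)(n-3)!&&\text{for all odd }n\ge n_0.
\end{align*}
\end{thm}

We do not compute $n_0$. We also do not determine $\bw(\Star_n)$ for odd $n<n_0$, or $\bw(\Pan_n)$ for odd $n$. For odd $n\ge5$, our results place these two numbers between the second and third expressions above.

\subsubsection{Related work}

Ben Efraim conjectured that initial segments of the lexicographic order minimize the edge boundary in $T_n$ (see \cite{EFF1,AEK}). Theorem~\ref{thm:spectral} confirms this at multiples of $(n-1)!$, and Ellis, Filmus and Friedgut \cite{EFF3} confirmed it at size $(n-t)!$ for $n$ large in terms of $t$. Theorem~\ref{thm:complete} confirms it at every multiple of $(n-2)!$ for every odd $n$. We do not prove the conjecture in general.

The integrality bounds that we use are averages of hypermetric inequalities, in the sense of \cite{DL}. Averaging over the rows of a Latin square is the method of Frankl and Deza \cite{FD} for intersecting families of permutations. The induction in Lemma~\ref{lem:spectrum} follows the computation of the spectral gap of the pancake graph by Cesi \cite{Cesi} and its extension by Chung and Tobin \cite{CT}.

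\subsection{Paper organization}

Section~\ref{sec:prefix} introduces the integrality argument and proves Theorem~\ref{thm:prefix}. Section~\ref{sec:odd} combines it with Latin squares to prove Theorems~\ref{thm:complete} and~\ref{thm:star}. Two numerical estimates are deferred to Appendix~\ref{app:est}. Appendix~\ref{app:sharp} describes the extremal sets and deduces Theorem~\ref{thm:bw}.

\section{An isoperimetric inequality for prefix networks}\label{sec:prefix}

Inner products and norms of functions on $S_n$ refer to the uniform probability measure. We always let $g$ be the indicator function of $A$, so that $\|g-\mu\|^2=\mu(1-\mu)$. If $\Delta$ is the Laplacian of a graph on $S_n$, then $\langle g,\Delta g\rangle=|\partial A|/n!$.

\subsection{Integer-valued random variables}

All our improvements on the eigenvalue bound come from one elementary fact.

\begin{claim}\label{claim:int}
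If $Z$ is a bounded integer-valued random variable, then $\Var Z\ge q(\E Z)$.
\end{claim}

\begin{proof}
With $m=\lfloor\E Z\rfloor$, we have $\Var Z-q(\E Z)=\E[(Z-m)(Z-m-1)]\ge0$.
\end{proof}

A natural choice is $Z=((I-\Delta)g)(w)$ with $w$ uniform, but its variance gives too much weight to the large eigenvalues of $\Delta$. We reduce that weight by evaluating the terms of $\Delta g$ at different random points.

\subsection{An averaged Laplacian}

Fix a prefix network and put $R_pf:=f\circ\rho_p$, so that $\Delta=\sum_{p=2}^n(I-R_p)$. Partition $S_n$ into \emph{$p$-classes} according to the values of $w(1),w(p),w(p+1),\dots,w(n)$, and let $E_p$ be the operator which averages over $p$-classes. The map $\rho_p$ carries $p$-classes bijectively onto $p$-classes, so $E_p$ commutes with $R_p$. Hence
\[
M:=\sum_{p=2}^nE_p(I-R_p)
\]
is self-adjoint. It annihilates the constants.

Let $U$ be the range of $E_n$. We write its elements as functions $\beta(a,b)$ of the \emph{ends} $a=w(1)$ and $b=w(n)$. Call $\beta$ \emph{balanced} if all its row sums and column sums vanish. Let $U_-\subseteq U$ be the space of balanced antisymmetric functions.

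\begin{lem}\label{lem:spectrum}
For $n\ge2$, the operator $M$ acts on $U_-$ as multiplication by $n+1$. On the functions orthogonal to both $U_-$ and the constants, its eigenvalues lie in $[1,n]$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=2$ we have $U_-=0$, and the only nontrivial eigenvalue is $2$. Let $n\ge3$. Every $E_p$ fixes $U$ pointwise, so for $\beta\in U$,
\[
(M\beta)(a,b)=(\Delta\beta)(a,b)=(n-1)\beta(a,b)-\sum_{c\ne a,b}\beta(c,b)-\beta(b,a).
\]
If $u:[n]\to\mathbb R$ has sum zero, this formula shows that $u(a)$ has eigenvalue $n$ and that $u(a)+(n-1)u(b)$ has eigenvalue $1$. Balanced symmetric functions have eigenvalue $n-1$, and balanced antisymmetric functions have eigenvalue $n+1$. Together with the constants, these functions span $U$.

It follows that $M$ also preserves $U^\perp$. On $U^\perp$ the term $E_n(I-R_n)$ vanishes. Each slice $\{w:w(n)=b\}$ is a prefix network of order $n-1$, and the remaining terms act on it as its own operator $M$. A function in $U^\perp$ has mean zero on every slice. By the induction hypothesis, its Rayleigh quotient lies in $[1,(n-1)+1]$.
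\end{proof}

\subsection{Proof of Theorem~\ref{thm:prefix}}

Write $g=\mu+f+h$, where $f\in U_-$ and $h$ is orthogonal to $U_-$ and the constants. Let $D_p:=R_pg-g$ and $r:=\langle g,(\Delta-M)g\rangle$. Since $(I-R_p)^2=2(I-R_p)$,
\begin{equation}\label{eq:r}
\sum_{p=2}^n\|(I-E_p)D_p\|^2=2r.
\end{equation}
In particular, $r\ge0$.

Choose $w$ uniformly from $S_n$. Given $w$, choose $w_2,\dots,w_n$ independently, with $w_p$ uniform in the $p$-class of $w$. Set
\[
Z:=g(w)+\sum_{p=2}^nD_p(w_p).
\]
Then $Z$ is an integer, $\E[Z\mid w]=((I-M)g)(w)$, and $\E Z=\mu$. By \eqref{eq:r}, the expected conditional variance of $Z$ is $2r$. Claim~\ref{claim:int} and Lemma~\ref{lem:spectrum} give
\begin{equation}\label{eq:Z1}
\mu(1-\mu)\le\Var Z=\|(I-M)h\|^2+n^2\|f\|^2+2r.
\end{equation}

The coefficient $n^2$ is slightly too large, so we use a second variable as well. Let $(a,b)$ be the ends of $w$, and choose $c$ uniformly from $[n]\setminus\{a,b\}$. Choose $w'$ and $w''$ uniformly among the words with ends $(a,c)$ and $(c,b)$, respectively. All these choices use fresh randomness. Set
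\[
Z':=g(w)+\sum_{p=2}^{n-1}D_p(w_p)+D_n(w')+D_n(w'').
\]
The words $w'$ and $w''$ are each uniform in $S_n$. Thus $Z'$ is an integer with mean $\mu$, and its expected conditional variance given $(w,c)$ is $2r+\|(I-E_n)D_n\|^2\le4r$.

By the decomposition of $U$ in the proof of Lemma~\ref{lem:spectrum}, there is a function $u$ with
\[
(E_nD_n)(a,b)=u(b)-u(a)-2f(a,b).
\]
The terms involving $u$ telescope along $a,c,b$. Consequently
\[
\E[Z'\mid w,c]=\mu+((I-M)h)(w)-F,\qquad F:=(n-2)f(a,b)+2f(a,c)+2f(c,b).
\]
Since $f$ is balanced, $\E[f(a,c)\mid w]=\E[f(c,b)\mid w]=-f(a,b)/(n-2)$. So $\E[F\mid w]$ is a multiple of $f$, and $F$ is uncorrelated with $((I-M)h)(w)$. Using antisymmetry as well, we find
\[
\E[f(a,b)f(a,c)]=\E[f(a,b)f(c,b)]=-\E[f(a,c)f(c,b)]=-\frac{\|f\|^2}{n-2}.
\]
Hence $\E F^2=\bigl((n-2)^2+\frac8{n-2}\bigr)\|f\|^2$, and Claim~\ref{claim:int} gives
\begin{equation}\label{eq:Z2}
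\mu(1-\mu)\le\|(I-M)h\|^2+\Bigl((n-2)^2+\frac8{n-2}\Bigr)\|f\|^2+4r.
\end{equation}

Now average \eqref{eq:Z1} and \eqref{eq:Z2}. As $n\ge4$, the coefficient of $r$ is $3\le n-1$, and the coefficient of $\|f\|^2$ is
\[
n^2-2n+2+\frac4{n-2}\le n(n-1).
\]
Lemma~\ref{lem:spectrum} shows that $\|(I-M)h\|^2\le(n-1)\langle h,(M-I)h\rangle$ and $n\|f\|^2=\langle f,(M-I)f\rangle$. Therefore
\begin{align*}
\mu(1-\mu)&\le(n-1)\bigl(\langle h,(M-I)h\rangle+\langle f,(M-I)f\rangle+r\bigr)\\
&=(n-1)\bigl(\langle g,\Delta g\rangle-\mu(1-\mu)\bigr).
\end{align*}
This says that $|\partial A|\ge n!\,\frac n{n-1}\,\mu(1-\mu)=x(n-x)(n-2)!$. \qed

\section{Refined inequalities from Latin squares}\label{sec:odd}

Let $\sigma\in S_n$ act on functions by $(\sigma f)(w)=f(w\sigma)$. The Laplacians of $T_n$ and $\Star_n$ are
\[
L:=\sum_{1\le p<p'\le n}\bigl(I-(p\,p')\bigr),\qquad Y:=\sum_{p=2}^n\bigl(I-(1\,p)\bigr).
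\]
For a partition $\lambda$ of $n$, let $\lambda'$ be its conjugate, $\chi_\lambda$ its character and $d_\lambda$ its degree. Let $g_\lambda$ be the projection of $g$ to the $\lambda$-isotypic subspace. The \emph{content} of the box in row $i$ and column $j$ is $j-i$.

We recall the spectra of $L$ and $Y$ from \cite{DS,FOW}. On the $\lambda$-isotypic subspace, $L$ is the scalar $\ell_\lambda$ obtained by subtracting the sum of the contents of $\lambda$ from $\binom n2$. The eigenvalues of $Y$ on this subspace are the numbers $n-1-c$, where $c$ is the content of a removable box of $\lambda$. The number $\ell_\lambda$ decreases as $\lambda$ increases in the dominance order, and
\[
\ell_{(n-j,j)}=j(n-j+1),\qquad\ell_{(n-j,1^j)}=jn,\qquad\ell_{\lambda'}=n(n-1)-\ell_\lambda.
\]
Comparing $\lambda$ with $(n-3,3)$ and with two hooks gives
\begin{gather}
\ell_\lambda\ge3n-6\quad\text{if $n\ge6$ and $\lambda_1\le n-3$},\label{eq:level3}\\
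n(\lambda'_1-1)\le\ell_\lambda\le n(n-\lambda_1).\label{eq:hooks}
\end{gather}

Call $\lambda$ \emph{generic} if $\lambda_1\le n-3$ and $\lambda_1'\le n-3$. We use three published estimates.
\begin{itemize}
\item (Rasala \cite{Rasala}.) If $n\ge15$ and $\lambda$ is generic, then $d_\lambda\ge n(n-1)(n-5)/6$.
\item (Fomin and Lulov \cite{FL}.) If $n=sm$ and $\sigma$ has $m$ cycles of length $s$, then $|\chi_\lambda(\sigma)|\le m!\,s^m(d_\lambda/n!)^{1/s}$.
\item (Larsen and Shalev \cite{LS}.) For each $\epsilon>0$ and all large $n$, every $\sigma\in S_n$ without fixed points satisfies $|\chi_\lambda(\sigma)|\le d_\lambda^{1/2+\epsilon}$ for all $\lambda$.
\end{itemize}

\subsection{Counting the rows of a Latin square}

Let $\sigma_1,\dots,\sigma_n\in S_n$ be the rows of a Latin square, so that $\sigma_i^{-1}\sigma_j$ has no fixed point when $i\ne j$. Define
\[
\kappa_\lambda:=\frac1n\sum_{i,j}\frac{\chi_\lambda(\sigma_i^{-1}\sigma_j)}{d_\lambda}.
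\]
Clearly $\kappa_\lambda\le n$.

\begin{lem}\label{lem:latin}
For every Latin square of order $n$ and every $A\subseteq S_n$,
\begin{equation}\label{eq:latin}
\sum_{\lambda\ne(n)}\kappa_\lambda\|g_\lambda\|^2\ge\frac{q(x)}n.
\end{equation}
\end{lem}

\begin{proof}
Let $w,\pi\in S_n$ be independent and uniform, and put $Z:=\sum_ig(w\sigma_i\pi)$. This is an integer with mean $x$. Its variance is
\[
\sum_{i,j}\E_\pi\bigl\langle g-\mu,\ (\pi^{-1}\sigma_i^{-1}\sigma_j\pi)(g-\mu)\bigr\rangle.
\]
The average of the conjugates of $\sigma$ acts on the $\lambda$-isotypic subspace as $\chi_\lambda(\sigma)/d_\lambda$. So the variance is $n$ times the left side of \eqref{eq:latin}, and Claim~\ref{claim:int} applies.
\end{proof}

Let $\gamma$ be the average number of $2$-cycles of $\sigma_i^{-1}\sigma_j$ over $i\ne j$. At a permutation with no fixed points and $c$ cycles of length $2$, the characters of $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$ take the values $-1$, $c$ and $1-c$. Their degrees are $n-1$, $n(n-3)/2$ and $(n-1)(n-2)/2$. Thus, whenever these partitions exist,
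\begin{equation}\label{eq:kappa}
\kappa_{(n-1,1)}=0,\qquad\kappa_{(n-2,2)}=1+\frac{2(n-1)\gamma}{n(n-3)},\qquad\kappa_{(n-2,1,1)}=\frac{n-2\gamma}{n-2}.
\end{equation}
For $T_n$ we shall need $\gamma=0$. For $\Star_n$ we shall need a value slightly above $1/2$.

\subsection{The complete transposition graph}

The \emph{cyclic square} has the powers of an $n$-cycle as its rows. The following estimate is proved in Appendix~\ref{app:est}.

\begin{claim}\label{claim:cyclic}
If $n\ge7$ is odd and $\lambda$ is generic, then the cyclic square has $\kappa_\lambda\le1+\frac{n-4}{n-2}$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We use the cyclic square. Since $n$ is odd, it has $\gamma=0$ and all its rows are even permutations. We show that
\begin{equation}\label{eq:goalT}
(n-2)\kappa_\lambda\le\ell_\lambda-n\qquad\text{for all }\lambda\ne(n).
\end{equation}
For the partitions in \eqref{eq:kappa}, the values of $\ell_\lambda$ are $n$, $2n-2$ and $2n$, and \eqref{eq:goalT} is an equality. It is also an equality for $(1^n)$, where $\kappa_\lambda=n$ and $\ell_\lambda=n(n-1)$. This covers $n=3$.

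If $n\ge5$ and $\lambda$ appears in \eqref{eq:kappa}, then $\kappa_{\lambda'}=\kappa_\lambda$ and $\ell_{\lambda'}\ge\ell_\lambda$, so \eqref{eq:goalT} holds for $\lambda'$. The remaining partitions are generic and occur only for $n\ge7$. For them, \eqref{eq:goalT} follows from \eqref{eq:level3} and Claim~\ref{claim:cyclic}.

By \eqref{eq:goalT} and Lemma~\ref{lem:latin},
\[
\frac{|\partial A|}{n!}=\sum_{\lambda\ne(n)}\ell_\lambda\|g_\lambda\|^2\ge n\mu(1-\mu)+\frac{(n-2)q(x)}n=\frac{x(n-x)+(n-2)q(x)}n.\qedhere
\]
\end{proof}

\subsection{The star graph}

For the star graph we combine Lemma~\ref{lem:latin} with a second integer variable, built from the hexagons of $\Star_n$. Assume that $n$ is large. For $2\le p<p'\le n$, let
\[
K_{pp'}:=\sum_{\sigma\in\operatorname{Sym}\{1,p,p'\}}\sgn(\sigma)\,\sigma,\qquad K:=\sum_{2\le p<p'\le n}K_{pp'}.
\]
Each $K_{pp'}/6$ is an orthogonal projection which annihilates the constants. In particular, $K$ is positive semidefinite.

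\begin{claim}\label{claim:K}
We have $K=L-Y\bigl((n+1)I-Y\bigr)$.
\end{claim}

\begin{proof}
Let $X=\sum_{p=2}^n(1\,p)=(n-1)I-Y$. The $3$-cycles which move $1$ sum to $X^2-(n-1)I$. Each transposition $(1\,p)$ occurs in $n-2$ of the summands of $K$. The identity terms and the other transpositions contribute $L-Y$. Hence
\[
K=L-Y-(n-2)X+X^2-(n-1)I=L-Y-Y(nI-Y).\qedhere
\]
\end{proof}

Let $t:=\frac1{2(n-2)}$, and let $\phi\in(0,\frac12)$ be the solution of $\phi(1-\phi)=t$. Note that $\phi\ge\frac1{2n}$ and $\phi=\frac1{2n}+O(n^{-2})$. Define
\[
B:=(n-1)(Y-I)-(I-Y+\phi K)^2-6tK.
\]

\begin{lem}\label{lem:hex}
For every $A\subseteq S_n$,
\[
(n-1)\langle g,Yg\rangle\ge n\mu(1-\mu)+\langle g-\mu,B(g-\mu)\rangle.
\]
\end{lem}

\begin{proof}
Choose $w$ uniformly, and let the $\xi_{pp'}\in\{0,1\}$ have mean $\phi$, with all choices independent. The variable
\[
Z:=((I-Y)g)(w)+\sum_{2\le p<p'\le n}\xi_{pp'}\,(K_{pp'}g)(w)
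\]
is an integer with mean $\mu$. Conditioning on $w$ and using $K_{pp'}^2=6K_{pp'}$, we obtain
\begin{align*}
\Var Z&=\|(I-Y+\phi K)(g-\mu)\|^2+6t\langle g,Kg\rangle\\
&=(n-1)\bigl(\langle g,Yg\rangle-\mu(1-\mu)\bigr)-\langle g-\mu,B(g-\mu)\rangle.
\end{align*}
By Claim~\ref{claim:int}, this is at least $\mu(1-\mu)$.
\end{proof}

Consider the part of the $\lambda$-isotypic subspace on which $Y$ has eigenvalue $y$. By Claim~\ref{claim:K}, the operators $K$ and $B$ act there as the scalars
\begin{equation}\label{eq:b}
k=\ell_\lambda-y(n+1-y)\ge0,\qquad b=(n-1)(y-1)-(y-1-\phi k)^2-6tk.
\end{equation}
The next bound is also proved in Appendix~\ref{app:est}.

\begin{claim}\label{claim:b}
If $n$ is large and $\lambda\ne(n)$, then $b\ge0.7\,\ell_\lambda-n$ for every eigenvalue $y$ belonging to $\lambda$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Put
\[
N:=n^2-5n+5,\qquad\psi:=\frac N{n-2}<n,\qquad\gamma^*:=\frac{n(n-3)}{2N}.
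\]
For $n\ge6$ we have $\frac n{2(n-1)}<\gamma^*<1$. The cyclic square has $\gamma\le\frac n{2(n-1)}$.

To get a square with larger $\gamma$, take a power of two $s$ with $n/4<s\le n/2$. By Evans' theorem \cite{Evans}, any Latin square of order at most $n/2$ is a subsquare of one of order $n$. Apply this to the table of the elementary abelian group of order $s$. Any two of its rows contribute $s/2$ cycles of length $2$, so the resulting square has
\[
\gamma\ge\frac{s^2(s-1)}{2n(n-1)}>1
\]
when $n$ is large.

Take the convex combination of the two inequalities \eqref{eq:latin} for which the average value of $\gamma$ is $\gamma^*$. From now on $\kappa_\lambda$ denotes its coefficients. They satisfy \eqref{eq:kappa} with $\gamma=\gamma^*$. We show that
\begin{equation}\label{eq:goalS}
b\ge\psi\kappa_\lambda\qquad\text{for all $\lambda\ne(n)$ and all $y$ belonging to $\lambda$.}
\end{equation}

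\emph{Case 1: $\lambda_1\ge n-2$.} From \eqref{eq:kappa}, \eqref{eq:b} and $(1-2\phi)^2=1-4t$, we get the following values.
\[
\begin{array}{c|c|c|c|c}
\lambda&y&k&b&\kappa_\lambda\\ \hline
(n-1,1)&1\text{ or }n&0&0&0\\
(n-2,2)&2\text{ or }n-1&0&n-2&(n-2)^2/N\\
(n-2,1,1)&2&2&n-2-8t&n(n-4)/N\\
(n-2,1,1)&n+1&2n&4n(n-3)t-n&n(n-4)/N
\end{array}
\]
The last two values of $b$ both equal $n(n-4)/(n-2)$. So \eqref{eq:goalS} holds with equality in every row.

\emph{Case 2: $\lambda$ is generic.} The bound of Larsen and Shalev with $\epsilon=0.1$, together with Rasala's bound, gives $\kappa_\lambda\le1+(n-1)d_\lambda^{-0.4}=1+O(n^{-0.2})$. On the other hand, $b\ge1.1n-5$ by \eqref{eq:level3} and Claim~\ref{claim:b}.

\emph{Case 3: $\lambda'$ appears in \eqref{eq:kappa}.} The character values listed before \eqref{eq:kappa} show that $|\chi_\lambda(\sigma)|/d_\lambda\le1/(n-3)$ whenever $\sigma$ has no fixed point. Hence $\kappa_\lambda\le3$. Since $\ell_\lambda\ge n(n-3)$, Claim~\ref{claim:b} gives $b\ge3n$.

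\emph{Case 4: $\lambda=(1^n)$.} Here $y=2n-2$ and $k=3(n-1)(n-2)$, so $b=(\frac74+o(1))n^2$. This exceeds $\psi\kappa_\lambda$, which is at most $n^2$.

This proves \eqref{eq:goalS} for large $n$. Lemmas~\ref{lem:latin} and~\ref{lem:hex} now give
\[
(n-1)\frac{|\partial A|}{n!}\ge n\mu(1-\mu)+\psi\sum_{\lambda\ne(n)}\kappa_\lambda\|g_\lambda\|^2\ge\frac{x(n-x)+\psi q(x)}n.\qedhere
\]
\end{proof}

\appendix

\section{Proofs of the eigenvalue estimates}\label{app:est}

\begin{proof}[\textbf{Proof of Claim~\ref{claim:cyclic}}]
Write $d=d_\lambda$. Then $\kappa_\lambda-1$ is the sum of $\chi_\lambda(\sigma)/d$ over the nonidentity powers $\sigma$ of an $n$-cycle. By the Murnaghan--Nakayama rule, the value of $\chi_\lambda$ at an $n$-cycle is $\pm1$ if $\lambda$ is a hook, and $0$ otherwise. A generic hook has $d\ge\binom{n-1}3$. So for prime $n\ge7$,
\[
\kappa_\lambda-1\le\frac6{(n-2)(n-3)}\le\frac{n-4}{n-2}.
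\]

For composite $n=sm$, we first simplify the bound of Fomin and Lulov. The geometric mean of $s(i-1)+1,\dots,si$ is at least $\sqrt{(s(i-1)+1)si}$. Therefore
\[
\frac{m!\,s^m}{(n!)^{1/s}}\le\prod_{i=1}^m\sqrt{\frac{si}{s(i-1)+1}}\le\sqrt n,
\]
and $|\chi_\lambda(\sigma)|\le\sqrt n\,d^{1/s}$ for a power $\sigma$ of order $s$. At most two of the nonidentity powers have order $3$, and the others have order at least $5$.

If $n\ge15$, Rasala's bound gives $d\ge n^3/10$. Hence
\[
\kappa_\lambda-1\le\sqrt n\,\bigl(2d^{-2/3}+nd^{-4/5}\bigr)\le10n^{-3/2}+7n^{-9/10}<0.8<\frac{n-4}{n-2}.
\]
If $n=9$, the hook length formula shows that every generic partition has $d\ge42$. The nonidentity powers are six $9$-cycles and two elements of order $3$, so
\[
\kappa_\lambda-1\le\frac6{42}+6\cdot42^{-2/3}<0.65<\frac57.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{claim:b}}]
Write $\ell=\ell_\lambda$. The contents of $\lambda$ lie between $1-\lambda_1'$ and $\lambda_1-1$, so $n-\lambda_1\le y\le n-2+\lambda_1'$. With \eqref{eq:hooks}, this gives
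\begin{equation}\label{eq:yrange}
1\le y\le2n-2,\qquad n(y-n+1)\le\ell\le ny,\qquad\ell\le n(n-1).
\end{equation}

Suppose first that $y\le n+1$, and put $z=(y-1)/n\in[0,1]$. Since $y\ge\ell/n$,
\[
0\le k\le\ell-\frac\ell n(n+1-y)=z\ell\le y(y-1).
\]
Using $(y-1)(n-y)=\ell-n-k$, we can rewrite \eqref{eq:b} as
\[
b=\ell-n-k\bigl(1-2\phi(y-1)+\phi^2k+6t\bigr).
\]
The expression in parentheses is at most $(1-z/2)^2+O(1/n)$. The maximum of $z(1-z/2)^2$ on $[0,1]$ is $8/27$. Hence $b\ge(\frac{19}{27}-O(1/n))\ell-n$, which suffices because $\frac{19}{27}>0.7$.

Now suppose that $y>n+1$. Put $u=y-n-1$ and $v=\ell/n$. By \eqref{eq:yrange}, we have $0<u\le v\le n$, and $k=\ell+yu$ satisfies
\[
n(v+u)\le k\le n(v+2u).
\]
The lower bound gives $\phi k\ge(v+u)/2$. The upper bound gives $\phi k\le n/2+u+O(1)$ and, for large $n$, also $6tk\le10v$. Thus, for large $n$,
\[
0\le y-1-\phi k\le n-\frac{v-u}2.
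\]
As $0\le v-u\le n$, the square of the right side is at most $n^2-\frac34n(v-u)$. Therefore
\[
b\ge(n-1)(n+u)-n^2+\tfrac34n(v-u)-10v\ge\bigl(\tfrac34n-10\bigr)v-n\ge0.7\,\ell-n.\qedhere
\]
\end{proof}

\section{Sharpness of the bounds}\label{app:sharp}

\begin{lem}\label{lem:lex}
If $|A|$ is a multiple of $(n-2)!$ and $A$ is a lexicographic initial segment, then equality holds in Theorem~\ref{thm:complete}.
\end{lem}

\begin{proof}
We may assume that $A\ne S_n$. Write $x=c+\theta$, where $c=\lfloor x\rfloor$ and $\theta=j/(n-1)$. Split $S_n$ into $n$ slices according to $w(1)$. The set $A$ consists of $c$ whole slices and those words in one further slice for which $w(2)$ takes one of $j$ given values.

Any two slices are joined by a perfect matching. So the number of boundary edges between slices is
\[
\bigl(c(n-c-1)+c(1-\theta)+(n-c-1)\theta\bigr)(n-1)!=\bigl(x(n-x)-q(x)\bigr)(n-1)!.
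\]
Inside the partial slice there are a further $j(n-1-j)(n-2)!=(n-1)q(x)(n-1)!$ boundary edges. The sum is the required value.
\end{proof}

\begin{lem}\label{lem:oddcut}
Every prefix network of odd order $n\ge3$ has a bisection with $\frac14(n-1)(n^2-5)(n-3)!$ boundary edges.
\end{lem}

\begin{proof}
Let $n=2c+1$, and partition $[n-1]$ into sets $J$ and $H$ of size $c$. Take
\[
A=\{w:w(n)\in J\}\cup\{w:w(n)=n,\ w(n-1)\in H\}.
\]
Then $|A|=n!/2$, and only $\rho_{n-1}$ and $\rho_n$ produce boundary edges. An edge given by $\rho_{n-1}$ leaves $A$ at $w$ exactly when $w(n)=n$, $w(n-1)\in H$ and $w(1)\in J$. There are $c^2(n-3)!$ such edges.

We sort the edges given by $\rho_n$ according to the pair $\{w(1),w(n)\}$.
\begin{itemize}
\item If the pair meets both $J$ and $H$, the edge is in $\partial A$. This gives $c^2(n-2)!$ edges.
\item If the pair is $\{a,n\}$ with $a\in J$, the edge is in $\partial A$ exactly when its endpoint ending in $n$ has $w(n-1)\in J\setminus\{a\}$. This gives $c(c-1)(n-3)!$ edges.
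\item The pairs $\{a,n\}$ with $a\in H$ give $c(c-1)(n-3)!$ edges in the same way.
\end{itemize}
Pairs inside $J$ or inside $H$ give none. The total is $2c(c^2+c-1)(n-3)!$, which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Take $x=n/2$, so that $q(x)=1/4$ when $n$ is odd. Theorems~\ref{thm:complete}, \ref{thm:prefix} and~\ref{thm:star} give the three lower bounds. They are attained, respectively, by the set in Lemma~\ref{lem:lex}, by $\{w:w(n)\le n/2\}$, and by the set in Lemma~\ref{lem:oddcut}.
\end{proof}

\end{document}
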